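\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Positivity of stretched Verlinde numbers]{Positivity of stretched Verlinde numbers of type $SL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14H60; Secondary 05E10, 52B20}
\keywords{Verlinde formula, parabolic bundles, Hilbert polynomial, Ehrhart positivity.}

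\begin{abstract}
We prove that, when the level and the weights of a Verlinde number of type $SL_2$ are multiplied by a positive integer $t$, the resulting polynomial in $t$ either vanishes or has positive coefficients in all degrees from $0$ to its own. The genus, the number of marked points, the level and the weights are arbitrary. This settles, for $SL_2$, the analogue for conformal blocks of the positivity conjecture of King, Tollu and Toumazet. The proof expands Verlinde sums in products of two Pochhammer symbols. In this expansion the addition of a handle and the addition of a marked point are both given by formulas whose terms are all non-negative.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}\label{sec-intro}

The {\bf Verlinde number of type $SL_2$} is the trigonometric sum
\begin{equation}\label{def-V}
V_g(\ell;c_1,\ldots,c_n):=\sum_{j=1}^{\ell+1}
\left(\frac{\ell+2}{2\sin^2\theta_j}\right)^{g-1}
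\prod_{i=1}^n\frac{\sin (c_i+1)\theta_j}{\sin\theta_j},
\qquad \theta_j=\frac{\pi j}{\ell+2}.
\end{equation}
Here the genus $g\geqslant 0$, the number $n\geqslant 0$, the level $\ell\geqslant 1$ and the weights $c_i$ are integers, and we always assume that
\begin{equation}\label{assumption}
0\leqslant c_i\leqslant \ell\quad(1\leqslant i\leqslant n),\qquad c_1+\cdots+c_n\ \text{is even}.
\end{equation}
The sum \eqref{def-V} goes back to Verlinde \cite{Ve}, and gives the dimension of the space of conformal blocks on a curve of genus $g$ with $n$ marked points (see \cite{Be}). Conformal blocks were identified with generalized theta functions by Beauville and Laszlo \cite{BL} and Faltings \cite{Fa}, and in the presence of marked points by Pauly \cite{Pa}. Thus the {\bf stretched Verlinde number}
\begin{equation}\label{def-P}
P(t):=V_g(t\ell;tc_1,\ldots,tc_n)\qquad(t=1,2,3,\ldots)
\end{equation}
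is the Hilbert function of a moduli space of parabolic bundles of rank two. It is a polynomial in $t$. Its leading coefficient is a volume of the moduli space, and Witten \cite{Wi} expressed such volumes by special values of zeta-functions.

A special case of \eqref{def-P} is classical. If $g=0$ and $2\ell\geqslant c_1+\cdots+c_n$, then \eqref{def-V} is the multiplicity of the trivial representation in a tensor product of representations of $SL_2$. It is therefore a Kostka number of a shape with two rows. King, Tollu and Toumazet \cite{KTT} conjectured that all stretched Kostka numbers and Littlewood--Richardson coefficients are polynomials with non-negative coefficients. The polynomiality was proved by Derksen and Weyman \cite{DW} and by Rassart \cite{Ra}. Alexandersson and O\u{g}uz \cite{AO} studied the same property for cylindric Kostka numbers, which are the counterparts at finite level. Recently Ferudun \cite{Fer} proved the non-negativity for Littlewood--Richardson coefficients of partitions with at most five parts, and Ghodsi \cite{Gh} treated a finite range of partitions with at most seven parts.

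The signs of the coefficients of \eqref{def-P} are not visible in its closed formulas. For instance, with six marked points we have
\begin{align*}
V_0(2t;t,t,t,t,t,t)&=\binom{3t+4}{4}-6\binom{2t+3}{4}+15\binom{t+2}{4}-\binom{t+2}{3}\\
&=1+\frac53t+t^2+\frac13t^3 .
\end{align*}
The first three terms make up the classical multiplicity (see \cite{HH} for the general formula). The last term is caused by the finiteness of the level, and it is subtracted. So even a positive answer in the classical case would not decide the following analogue of the conjecture of \cite{KTT}.

\begin{problem}\label{prob}
Are the coefficients of $P(t)$ non-negative for every genus, every level and every system of weights?
\end{problem}

For $n=0$ the answer can be read off from the expansion of \eqref{def-V} in powers of $\ell+2$, whose coefficients involve Bernoulli numbers (see Zagier \cite{Za}). For general weights there are residue formulas (see Szenes \cite{Sz}), but they are alternating sums as above. One can also regard $P(t)$ as an Ehrhart polynomial. Positivity of Ehrhart polynomials was proved by Ferroni \cite{Fe} for hypersimplices, by Ferroni and McGinnis \cite{FM} for slices of prisms, by Ferroni, Morales and Panova \cite{FMP} for order polytopes of skew shapes, and by Li and Shao \cite{LS} for polypositroids. In suitable coordinates all these polytopes are defined by bounds on coordinates and on their differences. The fusion rules also impose bounds on sums of coordinates (see Remark \ref{rem-graph}).

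In this paper we answer Problem \ref{prob} affirmatively. We show that $P(t)$ is either zero or of the form
\[
e_0+e_1t+\cdots+e_dt^d\qquad\text{with}\quad e_0,e_1,\ldots,e_d>0
\]
(Theorem \ref{T-main}). The classical case is included, but the point of the theorem is that the level and the genus are unrestricted. Groups of higher rank are not treated here, and we make no claim on the conjecture of \cite{KTT} in general.

Our method is to free one weight, to write it as $2(t\eta+\delta)$, and to expand the resulting polynomial in $\delta$ in the products $(\frac12+\delta)_r(\frac12-\delta)_s$. A sum over an interval then splits into two end-point terms, some point masses and an integral, and each of them is non-negative. The closest earlier arguments are those of \cite{FMP} and \cite{LS}. In particular, Li and Shao already represented lattice sums by point evaluations and integrals having non-negative coefficients in $t$. Our proof does not rely on the results of these papers. What we have to control in addition are the reflections in the two walls of the alcove, and the handles.

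In Section \ref{sec-transform} we set up this expansion. In Section \ref{sec-spline} we describe Verlinde sums as piecewise polynomial functions and compute all their jumps (Theorem \ref{T-spline}). Section \ref{sec-positivity} contains the formulas for adding a handle (Lemma \ref{L-handle}) and a marked point (Lemma \ref{L-point}), and the proof of the main theorem. Some examples are worked out in Section \ref{sec-examples}.

\section{The Pochhammer transform}\label{sec-transform}

In this section we define a linear transform of polynomials which turns multiplication by $p$ and by $1-p$ into summation. We then fix the notion of positivity to be used.

We write $\N$ for the set of positive integers and $\N_0=\N\cup\{0\}$. The Pochhammer symbol is $(x)_r=x(x+1)\cdots(x+r-1)$, with $(x)_0=1$. For an indeterminate $z$, put
\[
p=\frac{1}{1-z},\qquad q=1-p=\frac{-z}{1-z},\qquad \mathcal{R}=\R[z,z^{-1},(1-z)^{-1}].
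\]
Then
\begin{equation}\label{pq}
z=-\frac qp,\qquad 1-z^{-1}=\frac1q,\qquad 2-z-z^{-1}=\frac1{pq}.
\end{equation}
The point $z=0$ corresponds to $q=0$, and $z=\infty$ to $p=0$.

For $J\in\mathcal{R}$ and $\delta\in\Z$, let $J^+(\delta)$ and $J^-(\delta)$ be the coefficients of $z^\delta$ in the Laurent expansions of $J$ in $0<|z|<1$ and in $|z|>1$, respectively. By the residue theorem,
\begin{equation}\label{bracket}
[J](\delta):=J^+(\delta)-J^-(\delta)=-\operatorname*{Res}_{z=1}J(z)z^{-\delta-1}.
\end{equation}
This is a polynomial in $\delta$, so we may evaluate it at any real number.

\begin{definition}
The {\bf Pochhammer transform} of $W\in\R[p]$ is the polynomial
\[
\widehat{W}(\delta):=[pW]\left(\delta-\tfrac12\right).
\]
We also put $W^*(p):=W(1-p)$.
\end{definition}

For $r,s\in\N_0$ we have $p^{r+1}q^s=(-z)^s(1-z)^{-r-s-1}$, and hence $[p^{r+1}q^s](\delta)=(-1)^s\binom{\delta+r}{r+s}$. Therefore the transform of $p^rq^s$ is
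\begin{equation}\label{phi}
\phi_{r,s}(\delta):=\frac{(\frac12+\delta)_r\,(\frac12-\delta)_s}{(r+s)!}.
\end{equation}
Since $\phi_{r,0}$ has degree $r$, the transform is a linear bijection from $\R[p]$ onto $\R[\delta]$.

\begin{proposition}\label{P-transform}
For $W\in\R[p]$ the following hold.
\begin{enumerate}[{\rm (i)}]
\item $\widehat{W^*}(\delta)=\widehat{W}(-\delta)$.
\item $\widehat{pW}(\delta)-\widehat{pW}(\delta-1)=\widehat{W}(\delta)$ and $\widehat{pW}(-\frac12)=0$.
\item $\widehat{qW}(\delta)-\widehat{qW}(\delta+1)=\widehat{W}(\delta)$ and $\widehat{qW}(\frac12)=0$.
\item $\displaystyle (\widehat{pW})'(-\tfrac12)=-(\widehat{qW})'(\tfrac12)=\int_0^1W\,dp$.
\item $\displaystyle \widehat{W}(0)=\frac1\pi\int_0^1\frac{W}{\sqrt{pq}}\,dp$.
\end{enumerate}
\end{proposition}

\begin{proof}
By linearity we may take $W=p^rq^s$. Assertion (i) and the second formula of (ii) are clear from \eqref{phi}. The first formula of (ii) follows from $[J](\delta)-[J](\delta-1)=[(1-z)J](\delta)$. Applying (i) to (ii), we obtain (iii). Finally \eqref{phi} gives
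\[
\phi_{r+1,s}'(-\tfrac12)=-\phi_{r,s+1}'(\tfrac12)=\frac{r!\,s!}{(r+s+1)!},\qquad
\phi_{r,s}(0)=\frac{(\frac12)_r(\frac12)_s}{(r+s)!},
\]
so (iv) and (v) are cases of Euler's beta integral.
\end{proof}

\begin{remark}
The numbers $r!\,s!/(r+s+1)!$ occur in \cite{FMP} as the linear coefficients of order polynomials of fences, and the positivity proof there rests on such linear coefficients. Here they give the weight of the interior of an interval of summation.
\end{remark}

From now on we allow coefficients in $\R[t]$, and extend all the above operations $\R[t]$-linearly.

\begin{definition}
We call $W\in\R[p,t]$ {\bf admissible} if either $W=0$, or
\[
W=W_0(p)+W_1(p)t+\cdots+W_d(p)t^d
\]
with $W_k(p)>0$ for all $0\leqslant k\leqslant d$ and $0<p<1$. This applies in particular to elements of $\R[t]$.
\end{definition}

\begin{lemma}\label{L-adm}
Let $U$ and $W$ be admissible.
\begin{enumerate}[{\rm (i)}]
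\item $U+W$, $UW$ and $W^*$ are admissible. If $U\neq0$, then $U+W\neq 0$, and $U+tW$ is admissible and non-zero.
\item $\int_0^1W\,dp$ and $\widehat{W}(0)$ are admissible. They are non-zero if $W\neq0$.
\item If $U_\gamma\in\R[t]$ depends polynomially on $\gamma$ and is admissible for $\alpha\leqslant\gamma\leqslant\beta$, then $\int_\alpha^\beta U_\gamma\,d\gamma$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) is immediate, and (ii) follows from Proposition \ref{P-transform} (v). In (iii), suppose that the coefficient of $t^k$ in the integral is positive. Then the coefficient of $t^k$ in $U_\gamma$ is positive on some interval, and on that interval all lower coefficients are positive as well.
\end{proof}

\section{Verlinde sums as splines}\label{sec-spline}

A Verlinde number is a piecewise polynomial function of each weight. In this section we make this precise in a form which is valid for every $t\in\N$. Encoding the jumps of such functions by residues is a standard device (see, for example, \cite{BV}); we give the few facts that we need.

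Let $\kappa\in\frac12\Z$. We call the points of $\kappa+\Z$ {\bf knots}, and the connected components of $\R\setminus(\kappa+\Z)$ {\bf cells}. The cells on the left and on the right of a knot $\xi$ are denoted by $\xi-$ and $\xi+$. We write $\xi>I$ or $\xi<I$ according as $\xi$ lies to the right or to the left of the cell $I$.

\begin{definition}\label{D-spline}
Let $f(t,x)$ be a real function of $t\in\N$ and $x\in t\kappa+\Z$. We call $f$ a {\bf spline of class $\kappa$}, with {\bf pieces} $f_I\in\R[t,x]$ and {\bf jumps} $J_\xi\in\mathcal{R}[t]$, if the following conditions hold.
\begin{enumerate}[{\rm (a)}]
\item There is a constant $C$ such that $J_\xi^+(\delta)=0$ for $\xi\geqslant0$, $\delta<-C$, and $J_\xi^-(\delta)=0$ for $\xi\leqslant0$, $\delta>C$.
\item For every cell $I$ and all $t$ and $x$,
\begin{equation}\label{spline}
f(t,x)=f_I(t,x)+\sum_{\xi>I}J^+_\xi(x-t\xi)+\sum_{\xi<I}J^-_\xi(x-t\xi).
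\end{equation}
\end{enumerate}
\end{definition}

We usually omit the variable $t$. By (a), the sums in \eqref{spline} are finite. They vanish if $x\in tI$ and the distance from $x$ to the ends of $tI$ exceeds a constant independent of $t$. A polynomial in $(t,x)$ is determined by its values at these points, so \textit{the pieces are determined by the function $f$}. Comparing \eqref{spline} for two adjacent cells, we find
\begin{equation}\label{jump}
f_{\xi+}(x)-f_{\xi-}(x)=[J_\xi](x-t\xi).
\end{equation}
Conversely, any pieces and jumps which satisfy (a) and \eqref{jump} define a spline through \eqref{spline}.

The splines of a given class form an $\R[t]$-module. For $a\in\frac12\Z$ and $e\in\Z$, the function $f(x+ta+e)$ is a spline of class $\kappa+a$. Its piece on $I$ and its jump at $\xi$ are
\begin{equation}\label{shift}
f_{I+a}(x+ta+e)\qquad\text{and}\qquad z^{-e}J_{\xi+a}.
\end{equation}

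\begin{lemma}\label{L-primitive}
Let $f$ be a spline with jumps $J_\xi$. There is a spline $F$ of the same class, with jumps $pJ_\xi$, such that $F(x)-F(x-1)=f(x)$.
\end{lemma}

\begin{proof}
Since $p$ is regular at $z=0$ and at $z=\infty$, the elements $pJ_\xi$ satisfy (a). On one cell $I$ choose $F_I\in\R[t,x]$ with $F_I(x)-F_I(x-1)=f_I(x)$, and define the other pieces by \eqref{jump}. By \eqref{shift}, the spline $F(x)-F(x-1)$ has the jumps $(1-z)pJ_\xi=J_\xi$ and the piece $f_I$ on $I$. By \eqref{spline} it equals $f$.
\end{proof}

Now fix $\ell$ and $c_1,\ldots,c_n$ as in \eqref{assumption}, and put
\[
L=\frac{\ell}{2},\qquad a_i=\frac{c_i}{2},\qquad N=t\ell+2,\qquad K=2N=4(1+tL).
\]
For $0\leqslant k\leqslant n$ and $x\in t(a_1+\cdots+a_k)+\Z$, we define
\begin{equation}\label{def-f}
f^{g,k}(x):=\sum_{j=1}^{N-1}\left(\frac{N}{2\sin^2\theta_j}\right)^{g-1}
\frac{\sin(2x+1)\theta_j}{\sin\theta_j}
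\prod_{i=1}^k\frac{\sin(tc_i+1)\theta_j}{\sin\theta_j},
\end{equation}
where now $\theta_j=\pi j/N$. Then $P(t)=f^{g,n}(0)$. Writing
\[
\Delta f(x):=2f(x)-f(x-1)-f(x+1),
\]
we obtain from the addition formulas of the sine function that
\begin{align}
f^{g,k}(-1-x)&=f^{g,k}(N-1-x)=-f^{g,k}(x),\label{odd}\\
\Delta f^{g+1,k}(x)&=Kf^{g,k}(x),\label{rec-handle}\\
f^{g,k}(x)&=\sum_{\nu=0}^{tc_k}f^{g,k-1}(x-ta_k+\nu)\qquad(k\geqslant1).\label{rec-point}
\end{align}
In particular $f^{g,k}$ has period $N$. The pieces of $f^{g,0}$ will be given by the following polynomials.

\begin{lemma}\label{L-b}
There are $b_g\in\R[t,x]$ $(g\in\N_0)$ with $b_0=0$ and $b_1=t\ell+1-2x$ such that
\begin{align}
&\Delta b_{g+1}=Kb_g,\qquad b_g(N-1-x)=-b_g(x)&&(g\geqslant0),\label{b-1}\\
&b_g(x)+b_g(-1-x)=K^g\phi_{g-1,g-1}\left(x+\tfrac12\right)&&(g\geqslant1).\label{b-2}
\end{align}
\end{lemma}

\begin{proof}
The assertions on $b_0$ and $b_1$ are clear. Suppose that $b_g$ is given for some $g\geqslant1$. The operator $\Delta$ maps the $\R[t]$-module of odd polynomials in $x-(N-1)/2$ onto itself. So this module contains an $h$ with $\Delta h=b_g$. Put
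\[
b_{g+1}:=Kh-\bigl(h(0)+h(-1)\bigr)b_1 .
\]
It satisfies \eqref{b-1}, and $b_{g+1}(0)+b_{g+1}(-1)=0$ because $b_1(0)+b_1(-1)=K$.

By Proposition \ref{P-transform} we have $\Delta\phi_{g,g}=\phi_{g-1,g-1}$ and $\phi_{g,g}(\pm\frac12)=0$. Hence the two sides of \eqref{b-2} for $g+1$ have the same image under $\Delta$, and both vanish at $x=0$ and $x=-1$. They are therefore equal.
\end{proof}

\begin{theorem}\label{T-spline}
The function $f^{g,k}$ is a spline of class $a_1+\cdots+a_k$, with the jumps
\begin{equation}\label{J}
J_\xi=K^g\sum_{(S,m)}p^{\,g+k-|S|-2m}\,q^{\,g-1+|S|+2m}.
\end{equation}
Here $(S,m)$ runs over the pairs with $S\subset\{1,\ldots,k\}$, $m\in\Z$ and
\[
\xi=m\ell+\sum_{i\in S}a_i-\sum_{i\leqslant k,\ i\notin S}a_i .
\]
In \eqref{J}, the exponents of $q$ are non-negative if $\xi>0$, and those of $p$ are non-negative if $\xi<L$. In particular $J_\xi$ is an admissible element of $\R[p,t]$ for $0<\xi<L$. Moreover, the piece of $f^{g,0}$ on each cell in $(0,\ell)$ is $b_g$.
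\end{theorem}

\begin{proof}
First let $k=0$. We assign the polynomial $b_g(x-mN)$ to the cells contained in $(m\ell,(m+1)\ell)$. We assign the element $K^gz^{2m}p^gq^{g-1}$ to the knot $m\ell$, and $0$ to all other knots. By \eqref{pq}, these elements are those in \eqref{J}, and they satisfy condition (a).

We check \eqref{jump} at the knot $0$; the other knots $m\ell$ are obtained by translation. For $g=0$ both sides vanish, since $q^{-1}$ has no pole at $z=1$. For $g\geqslant1$, Lemma \ref{L-b} gives
\[
b_g(x)-b_g(x+N)=b_g(x)+b_g(-1-x)=[K^gp^gq^{g-1}](x).
\]
Thus our data define a spline $h^g$ of class $0$. By \eqref{shift}, \eqref{pq} and \eqref{b-1}, it has period $N$ and satisfies $\Delta h^{g+1}=Kh^g$.

We show $h^g=f^{g,0}$ by induction on $g$. Since $q^{-1}=1-z^{-1}$, the function $h^0(x)$ equals $1$ for $x\equiv0$, equals $-1$ for $x\equiv-1$ modulo $N$, and vanishes otherwise. By the orthogonality of the sine functions, the same is true of $f^{0,0}$. Let $g\geqslant1$. By \eqref{rec-handle} and the induction hypothesis, the periodic function $h^g-f^{g,0}$ is annihilated by $\Delta$, so it is constant. Consider \eqref{spline} for $h^g$ with $I=(0,1)$. The term of the knot $m\ell$ is supported on $x\geqslant mN$ if $m\geqslant1$, and on $x\leqslant mN-1$ if $m\leqslant0$. Hence $h^g(x)=b_g(x)$ for $0\leqslant x\leqslant N-1$. By \eqref{b-1} and \eqref{odd}, both $h^g$ and $f^{g,0}$ have sum zero over this range. So the constant is zero.

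Next let $k\geqslant1$. Apply Lemma \ref{L-primitive} to $f^{g,k-1}$, whose jumps we denote by $J'_\xi$. Then \eqref{rec-point} becomes
\begin{equation}\label{window}
f^{g,k}(x)=F(x+ta_k)-F(x-ta_k-1).
\end{equation}
By \eqref{shift} and $-zp=q$, this is a spline with the jumps $pJ'_{\xi+a_k}+qJ'_{\xi-a_k}$. Formula \eqref{J} follows by induction on $k$.

Finally, since $0\leqslant a_i\leqslant L$ and $\ell=2L$, every pair $(S,m)$ in \eqref{J} satisfies
\[
(2m-k+|S|)L\leqslant\xi\leqslant(2m+|S|)L .
\]
So $\xi>0$ implies $2m+|S|\geqslant1$, and $\xi<L$ implies $2m-k+|S|\leqslant0$. This proves the assertion on the exponents.
\end{proof}

\section{Positivity of stretched Verlinde numbers}\label{sec-positivity}

We can now state the answer to Problem \ref{prob}.

\begin{theorem}\label{T-main}
Let $g,n\in\N_0$ and $\ell\in\N$, and let $c_1,\ldots,c_n$ be integers satisfying \eqref{assumption}. Then either $V_g(t\ell;tc_1,\ldots,tc_n)=0$ for all $t\in\N$, or there are $d\in\N_0$ and positive numbers $e_0,\ldots,e_d$ such that
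\[
V_g(t\ell;tc_1,\ldots,tc_n)=e_0+e_1t+\cdots+e_dt^d\qquad\text{for all }t\in\N .
\]
\end{theorem}

The proof is an induction on the numbers of handles and of marked points. The statement of the theorem is too weak to serve as the induction hypothesis, and we replace it by a property of the pieces of $f^{g,k}$ on the whole interval $[0,L]$.

\begin{definition}
Let $f$ be a spline, $I$ a cell and $\eta\in\R$. The {\bf symbol} of $f$ at $(I,\eta)$ is the unique $W_{I,\eta}\in\R[p,t]$ such that
\[
\widehat{W}_{I,\eta}(\delta)=f_I(t,t\eta+\delta).
\]
We call $f$ {\bf positive} if $W_{I,\eta}$ is admissible for every cell $I$ which meets $(0,L)$ and every $\eta\in\overline{I}\cap[0,L]$.
\end{definition}

The symbol depends polynomially on $\eta$. For each $\eta$, it vanishes if and only if $f_I=0$.

We first treat the handles. By Theorem \ref{T-spline}, the relevant symbols of $f^{g,0}$ are the polynomials $W^g_\eta$ defined by $\widehat{W}^g_\eta(\delta)=b_g(t\eta+\delta)$. Clearly
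\begin{equation}\label{W1}
W^0_\eta=0,\qquad W^1_\eta=2q+2t(L-\eta).
\end{equation}

\begin{lemma}\label{L-handle}
Let $g\geqslant1$. Put $A(\gamma)=\int_0^1qW^g_\gamma\,dp$, $B(\gamma)=\int_0^1pW^g_\gamma\,dp$, and
\begin{align*}
X(\eta)&=2K^g\phi_{g,g}(0)+4t\int_0^\eta\bigl\{A(\gamma)+t\gamma\,(A(\gamma)+B(\gamma))\bigr\}\,d\gamma,\\
Y(\eta)&=4t\int_\eta^L\bigl\{B(\gamma)+t(L-\gamma)(A(\gamma)+B(\gamma))\bigr\}\,d\gamma .
\end{align*}
Then
\begin{equation}\label{handle}
W^{g+1}_\eta=Kpq\,W^g_\eta+\bigl(q+t(L-\eta)\bigr)X(\eta)+(p+t\eta)\,Y(\eta).
\end{equation}
Consequently $f^{g,0}$ is positive for every $g\in\N_0$.
\end{lemma}

\begin{proof}
Put $u(\eta)=b_{g+1}(t\eta-\frac12)$ and $v(\eta)=b_{g+1}(t\eta+\frac12)$. By Proposition \ref{P-transform} (ii) and (iii), the transform of $pqW^g_\eta$ vanishes at $\delta=\pm\frac12$, and $\Delta$ maps it to $\widehat{W}^g_\eta$. Hence, by \eqref{b-1}, the transform of $W^{g+1}_\eta-KpqW^g_\eta$ has degree at most one in $\delta$, and takes the values $u$ and $v$ at $-\frac12$ and $\frac12$. Since $\widehat{p}=\frac12+\delta$ and $\widehat{q}=\frac12-\delta$, this means that
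\begin{equation}\label{uv}
W^{g+1}_\eta=Kpq\,W^g_\eta+v(\eta)p+u(\eta)q .
\end{equation}
We differentiate the transform of \eqref{uv} with respect to $\delta$ at $-\frac12$ and at $\frac12$. By Proposition \ref{P-transform} (iv), we obtain
\begin{equation}\label{ode}
\frac{du}{d\eta}=t(v-u+KA),\qquad \frac{dv}{d\eta}=t(v-u-KB).
\end{equation}
From \eqref{b-2} at $x=-\frac12$ and from \eqref{b-1} at $x=tL+\frac12=(N-1)/2$, we get
\begin{equation}\label{bc}
u(0)=\tfrac12K^{g+1}\phi_{g,g}(0),\qquad v(L)=0 .
\end{equation}

For each $t>0$, the problem \eqref{ode}, \eqref{bc} has at most one solution. Indeed, for a solution of the homogeneous problem the difference $w=v-u$ is constant, so $u=t\eta w$ and $0=v(L)=(1+tL)w$. On the other hand, consider the pair
\begin{equation}\label{solution}
u=\bigl(1+t(L-\eta)\bigr)X+t\eta\,Y,\qquad v=t(L-\eta)X+(1+t\eta)Y .
\end{equation}
It satisfies \eqref{bc}, because $K=4(1+tL)$ and $Y(L)=0$. It also satisfies \eqref{ode}, because $v-u=Y-X$ and the definitions of $X$ and $Y$ give
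\[
\bigl(1+t(L-\eta)\bigr)X'+t\eta\,Y'=tKA,\qquad t(L-\eta)X'+(1+t\eta)Y'=-tKB .
\]
Thus \eqref{solution} holds, and substituting it into \eqref{uv} we obtain \eqref{handle}.

The spline $f^{0,0}$ is positive by \eqref{W1}. For $g\geqslant1$ we show by induction that $W^g_\eta$ is admissible and non-zero for $0\leqslant\eta\leqslant L$. The case $g=1$ is \eqref{W1}. Assume the assertion for $g$. By Lemma \ref{L-adm}, $A(\gamma)$ and $B(\gamma)$ are admissible and non-zero on $[0,L]$. Hence the two integrands are admissible, and so are $X(\eta)$ and $Y(\eta)/t$. The right-hand side of \eqref{handle} is therefore of the form $U+tW$ with $U$ and $W$ admissible and $U\neq0$. Lemma \ref{L-adm} (i) completes the induction.
\end{proof}

Next we treat the marked points. Let $1\leqslant k\leqslant n$ and $a=a_k$. Let $I$ be a cell of $f^{g,k}$ which meets $(0,L)$, and let $\eta\in\overline{I}\cap[0,L]$. Put
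\[
\alpha=|\eta-a|,\qquad \beta=\min(\eta+a,\ \ell-\eta-a),
\]
so that $0\leqslant\alpha\leqslant\beta\leqslant L$. Choose $\eta_0\in I\cap(0,L)$ different from $a$ and $L-a$, such that neither of these two numbers lies strictly between $\eta$ and $\eta_0$. We define two cells $I_1$, $I_2$ of $f^{g,k-1}$ and two operations $\sigma_1$, $\sigma_2$ on $\R[p,t]$ by
\[
(I_1,\sigma_1)=\begin{cases}(I-a,\ \mathrm{id})&(\eta_0>a),\\ (a-I,\ *)&(\eta_0<a),\end{cases}
\qquad
(I_2,\sigma_2)=\begin{cases}(I+a,\ \mathrm{id})&(\eta_0<L-a),\\ (\ell-a-I,\ *)&(\eta_0>L-a).\end{cases}
\]
Then $\alpha\in\overline{I}_1$ and $\beta\in\overline{I}_2$. The numbers $\alpha_0$ and $\beta_0$ formed from $\eta_0$ in place of $\eta$ satisfy
\begin{equation}\label{inside}
\alpha_0\in I_1,\qquad\beta_0\in I_2,\qquad 0<\alpha_0\leqslant\beta_0<L .
\end{equation}

\begin{lemma}\label{L-point}
Let $W$ and $J$ denote the symbols and the jumps of $f^{g,k-1}$. Then the symbol of $f^{g,k}$ at $(I,\eta)$ is
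\begin{equation}\label{point}
\sigma_1(qW_{I_1,\alpha})+\sigma_2(pW_{I_2,\beta})+\sum_{I_1<\xi<I_2}\widehat{J}_\xi(0)
+t\int_\alpha^\beta\!\!\int_0^1W_{I(\gamma),\gamma}\,dp\,d\gamma ,
\end{equation}
where $I(\gamma)$ is the cell containing $\gamma$. Consequently, if $f^{g,k-1}$ is positive, then so is $f^{g,k}$.
\end{lemma}

\begin{proof}
Write $f=f^{g,k-1}$, and let $F$ be as in Lemma \ref{L-primitive}. By \eqref{odd}, the function $F(x)-F(-2-x)$ is unchanged under $x\mapsto x-1$. It changes its sign under $x\mapsto-2-x$, so it is zero. In the same way $F(x)=F(t\ell-x)$. Since pieces are determined by functions, for every cell $H$ we have
\begin{equation}\label{F-sym}
F_H(x)=F_{-H}(-2-x)=F_{\ell-H}(t\ell-x),
\end{equation}
and also $F_H(x)-F_H(x-1)=f_H(x)$.

Put $M_H(\gamma)=F_H(t\gamma-\frac12)$. By Proposition \ref{P-transform} (ii),
\begin{equation}\label{F-local}
\begin{split}
F_H(t\gamma+\delta)&=M_H(\gamma)+\widehat{pW_{H,\gamma}}(\delta),\\
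F_H(t\gamma+\delta-1)&=M_H(\gamma)-\widehat{qW_{H,\gamma}}(\delta).
\end{split}
\end{equation}
Indeed, the two sides of the first formula have the same backward difference in $\delta$ and agree at $\delta=-\frac12$. The second formula follows on subtracting $\widehat{W}_{H,\gamma}(\delta)$.

By \eqref{window} and \eqref{shift}, the value of the piece of $f^{g,k}$ on $I$ at $t\eta+\delta$ is
\[
F_{I+a}\bigl(t(\eta+a)+\delta\bigr)-F_{I-a}\bigl(t(\eta-a)+\delta-1\bigr).
\]
By \eqref{F-sym}, this equals
\[
F_{I_2}(t\beta+\varepsilon_2\delta)-F_{I_1}(t\alpha+\varepsilon_1\delta-1),
\]
where $\varepsilon_i=1$ if $\sigma_i=\mathrm{id}$ and $\varepsilon_i=-1$ if $\sigma_i=*$. From \eqref{F-local} and Proposition \ref{P-transform} (i), we see that the required symbol is
\[
\sigma_1(qW_{I_1,\alpha})+\sigma_2(pW_{I_2,\beta})+M_{I_2}(\beta)-M_{I_1}(\alpha).
\]

It remains to follow $M$ from $(I_1,\alpha)$ to $(I_2,\beta)$. Within a cell, \eqref{F-local} and Proposition \ref{P-transform} (iv) give
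\[
\frac{d}{d\gamma}M_H(\gamma)=t\int_0^1W_{H,\gamma}\,dp .
\]
By \eqref{inside}, every knot $\xi$ between $I_1$ and $I_2$ lies in $(0,L)$. So $J_\xi$ is an admissible polynomial by Theorem \ref{T-spline}. Since $F$ has the jump $pJ_\xi$, formula \eqref{jump} gives
\[
M_{\xi+}(\xi)-M_{\xi-}(\xi)=[pJ_\xi]\left(-\tfrac12\right)=\widehat{J}_\xi(0).
\]
Adding up these contributions, we obtain \eqref{point}.

Now assume that $f$ is positive. By \eqref{inside}, all cells from $I_1$ to $I_2$ meet $(0,L)$. Hence, by Lemma \ref{L-adm}, the sum $U$ of the first three terms of \eqref{point} is admissible, and so is the double integral. If the integral vanishes, we are done. Otherwise $f_H\neq0$ for some cell $H$ from $I_1$ to $I_2$. By \eqref{jump}, either $f_{I_1}\neq0$, or $J_\xi\neq0$ for some knot between $I_1$ and $I_2$. In both cases $U\neq0$, and \eqref{point} is admissible by Lemma \ref{L-adm} (i).
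\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}]
By Lemmas \ref{L-handle} and \ref{L-point}, the spline $f=f^{g,n}$ is positive. Its knots are the integers, because $c_1+\cdots+c_n$ is even. We apply \eqref{spline} with $I=(0,1)$ and $x=0$.

By Theorem \ref{T-spline}, $J_\xi$ is regular at $z=0$ for $\xi\geqslant1$, so that $J^+_\xi(-t\xi)=0$. For $\xi\leqslant0$ it is regular at $z=\infty$. Hence $J^-_\xi(-t\xi)=0$ for $\xi<0$, while $J_0^-(0)$ is the value of $J_0$ at $p=0$. Therefore, for every $t\in\N$,
\begin{equation}\label{final}
P(t)=f(0)=\widehat{W}_{I,0}(0)+J_0\big|_{p=0}.
\end{equation}
The first term on the right-hand side is admissible by Lemma \ref{L-adm} (ii). By \eqref{J}, the second term is a non-negative integer multiple of $K^g$, and so it is admissible too. Thus $P(t)$ is an admissible element of $\R[t]$, which is the assertion of the theorem.
\end{proof}

\begin{remark}\label{rem-graph}
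Let $\Gamma$ be a connected trivalent graph with first Betti number $g$ and $n$ legs, where $2g-2+n>0$. Label the legs by $c_1,\ldots,c_n$. By the fusion rules (see \cite{Be,JW}), the number \eqref{def-V} counts the labellings of the other edges by integers such that the three labels $x,y,w$ at each vertex satisfy
\[
|x-y|\leqslant w\leqslant x+y,\qquad x+y+w\leqslant2\ell,\qquad x+y+w\in2\Z .
\]
Thus Theorem \ref{T-main} says that the polytope defined by these inequalities is Ehrhart positive, the lattice being given by the parity conditions.
\end{remark}

\section{Examples}\label{sec-examples}

\begin{example}
Let $g=0$, $\ell=2$ and $c_1=\cdots=c_4=1$, so that $L=1$ and $a_i=\frac12$. The pieces of $f^{0,1}$ vanish, and its jump at $\frac12$ is $1$. By \eqref{point}, the symbol of $f^{0,2}$ on $(0,1)$ is $1$. Hence the symbols of $f^{0,3}$ on the two cells meeting $(0,1)$ are
\[
2p+2t\eta\quad\left(0\leqslant\eta\leqslant\tfrac12\right),\qquad
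2q+2t(1-\eta)\quad\left(\tfrac12\leqslant\eta\leqslant1\right).
\]
By \eqref{J}, the jump of $f^{0,3}$ at $\frac12$ is $4pq$. Three of its four terms have $m=0$, and the fourth has $m=1$. Since $\phi_{1,1}(0)=\frac18$, the symbol of $f^{0,4}$ at $((0,1),0)$ is
\[
\bigl(q(2p+t)\bigr)^*+p(2q+t)+\tfrac12=4pq+\tfrac12+2pt .
\]
The last term of \eqref{final} vanishes, and we obtain $V_0(2t;t,t,t,t)=1+t$.
\end{example}

\begin{example}
Let $g=2$ and $n=0$, and put $T=tL$. From \eqref{W1} we have $A(\gamma)=\frac23+t(L-\gamma)$ and $B(\gamma)=\frac13+t(L-\gamma)$. Hence
\[
X(0)=1+T,\qquad Y(0)=\tfrac43T+4T^2+\tfrac83T^3 .
\]
Since $\phi_{1,2}(0)=\frac1{16}$, formulas \eqref{handle} and \eqref{final} give
\[
V_2(t\ell)=2(1+T)\left(\tfrac12+T\right)+\tfrac12Y(0)=1+\frac{11}{3}T+4T^2+\frac43T^3=\binom{t\ell+3}{3}.
\]
This is the Hilbert polynomial of the projective space of dimension three, as expected.
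\end{example}

\begin{example}
Let $g=0$, $\ell=2$, $n=2r$ and $c_1=\cdots=c_n=1$. Only the odd $j$ contribute to \eqref{def-V}, and
\[
P(t)=\frac{1}{t+1}\sum_{\nu=0}^{t}\left(\sin\frac{(2\nu+1)\pi}{2t+2}\right)^{2-2r}.
\]
The case $r=3$ is the example given in the Introduction. For $r=4$ we have
\[
P(t)=1+\frac{11}{5}t+\frac73t^2+\frac53t^3+\frac23t^4+\frac{2}{15}t^5 .
\]
\end{example}

Our argument depends on the fact that the weights of $SL_2$ lie on a line, so that every summation is over an interval. We do not know a substitute for the Pochhammer transform in higher rank.

\begin{question}
Does the analogue of Theorem \ref{T-main} hold for the Verlinde numbers of type $SL_3$?
\end{question}

\end{document}
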